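\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\HH}{{\cal H}}
\newcommand{\JJ}{{\cal J}}

\begin{document}

\begin{center}
{\Large\bf Sharp Bounds on the Cosmological Evolution of the Higgs Boson's Vacuum Expectation Value}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We show that the energy density $\rho$ limits the evolution of the Higgs vacuum expectation value $v$, whatever the initial conditions. Under a mild condition on matter, the relative shift of $v$ averaged over a measurement lies between $-8\rho/(m^2v^2)$ and $2\rho/(m^2v^2)$, where $m$ is the Higgs mass, up to an explicit and negligible sampling error. This holds for every classical solution in any space-time, without homogeneity or small amplitudes, and both constants are optimal. At leading order in the couplings, a bound of the same form holds in every quantum state. In the standard models of particle physics and cosmology, the cosmic mean of $v$ therefore changes by less than $10^{-52}$~GeV in a year, 38 orders of magnitude below the limit previously derived from atomic clocks. The evolution that remains comes from the dilution of baryons and neutrinos. It makes the mean value of $\mu=m_e/m_p$ grow by a fraction of about $10^{-67}$ per year.
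\end{abstract}

Whether the constants of nature change as the universe expands has been debated since Dirac \cite{Dirac}, see \cite{Uzan} for a review. The Higgs vacuum expectation value $v$ is a natural candidate, and its constancy is tested by atomic clocks \cite{Lange}, by the microwave background \cite{Hart} and by nucleosynthesis \cite{Burns,Meyer,Feng}. Calmet \cite{Calmet} observed that the standard model itself allows it to evolve. For a small homogeneous displacement and a constant Hubble rate $H$, he obtained
\begin{equation}\label{old}
v(t)=v+c\,e^{-3Ht/2}\sin(mt+\theta),
\end{equation}
where $m$ is the Higgs mass and $c,\theta$ depend on the initial conditions. He then used clock data on the electron to proton mass ratio $\mu=m_e/m_p$ to limit the change of $v$ in one year to $10^{-14}$~GeV. Later models have mostly added new fields or modified gravity \cite{Moha,Chak,Fung}. It is also known that matter \cite{LeeWick,Linde,Shi} and curvature \cite{Onofrio} displace the minimum of the Higgs potential, but this does not constrain a field which is away from its minimum.

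In this work we treat all initial conditions at once. The energy cost of a displacement gives the elementary estimate $|\Delta v|/v\lesssim\sqrt{2\rho}/(mv)\sim10^{-28}$, and Eq.~(\ref{old}) can saturate it. A clock, however, records an average over a time much longer than $1/m$. We prove that this average obeys a bound which is \emph{linear} in the energy density $\rho$, and so is smaller by another 27 orders of magnitude. Our main results are the sharp classical inequality (\ref{main}) and its quantum counterpart (\ref{quantum}). To our knowledge both are new.

For the cosmological applications we use the spatially flat Friedmann-Lema\^itre-Robertson-Walker (FLRW) metric and the Friedmann equation,
\begin{equation}\label{friedmann}
ds^2=-dt^2+a(t)^2d\vec x^{\,2},\qquad 3M_P^2H^2=\rho+\rho_\Lambda ,
\end{equation}
where $M_P$ is the reduced Planck mass. The vacuum energy $\rho_\Lambda\geq0$ is not counted in $\rho$. The classical inequality itself holds for an arbitrary metric.

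We write the action for the Higgs doublet $\HH$ as
\begin{equation}\label{action}
S=\int d^4x\sqrt{-g}\left[-(D^\mu\HH)^\dagger D_\mu\HH-V-\xi R\,\HH^\dagger\HH\right]+S_M ,
\end{equation}
where $R$ is the Ricci scalar and $S_M$ describes the gauge fields and all other matter. We use the gauge invariant variables
\begin{equation}
\phi=\sqrt{2\HH^\dagger\HH},\qquad \chi=\phi^2-v^2,\qquad \delta=\frac{\phi-v}{v}\geq-1 ,
\end{equation}
in terms of which $V=m^2\chi^2/(8v^2)$. The electron mass is proportional to $\phi$, so $\delta$ is its relative shift. For any field of observers with four-velocity $u^\mu$, the energy density of the doublet is $\rho_\HH=K+Y+V$, where
\begin{equation}
K=|u^\mu D_\mu\HH|^2,\qquad Y=(g^{\mu\nu}+u^\mu u^\nu)(D_\mu\HH)^\dagger D_\nu\HH
\end{equation}
are non-negative and include the mass terms of the $W$ and $Z$ bosons. We denote the energy density of $S_M$ by $\rho_M$, so that $\rho=\rho_\HH+\rho_M$.

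Matter acts on $\phi$ through a source $J$. It is defined by the change $-\int d^4x\sqrt{-g}\,\sigma J$ of $S_M$ under $\HH\to(1+\sigma)\HH$, with $\sigma(x)$ real and infinitesimal. Our only assumption on matter is
\begin{equation}\label{matter}
-2\rho_M\leq J\leq 8\rho_M .
\end{equation}
Ordinary matter satisfies it with a wide margin. Particles of mass $m_i(\phi)$, with any distribution of momenta, contribute
\begin{equation}\label{source}
J=\sum_i s_i(\rho_i-3p_i),\qquad s_i=\frac{d\ln m_i}{d\ln\phi},
\end{equation}
where $p_i$ is the mean pressure and $0\leq\rho_i-3p_i\leq\rho_i$. One has $s_i=1$ for charged leptons and Dirac neutrinos, $s_i=2$ for Majorana neutrinos with $m_\nu\propto\phi^2$, and $s_i=0$ for dark matter that does not couple to the Higgs field. For nucleons, quark masses and heavy quark thresholds give $s_i=f_N=0.308(18)$ \cite{SVZ,Hofer}. Gauge kinetic terms do not contribute at tree level. The loop-induced coupling to photons \cite{SVVZ} gives $J=\kappa(\vec B^2-\vec E^2)/2$ with $\kappa$ of order $\alpha/\pi$, which is at most $|\kappa|$ times the electromagnetic energy density.

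We now derive an exact equation for the evolution. Under $\HH\to(1+\sigma)\HH$, the kinetic term $(D^\mu\HH)^\dagger D_\mu\HH=Y-K$ changes by $2\sigma(Y-K)+\frac12\partial^\mu\sigma\,\partial_\mu\chi$. Integrating by parts, we see that every solution obeys
\begin{equation}\label{virial}
\tfrac12\Box\chi=2(Y-K)+\phi V'(\phi)+J+\xi R\phi^2 .
\end{equation}
This is a form of the trace identity of Callan, Coleman and Jackiw \cite{CCJ}. It holds for any gauge field configuration and remains regular at the zeros of $\HH$. Using $\chi=v^2\delta(2+\delta)$, we have
\begin{equation}
\phi V'=\tfrac12m^2\chi+4V=m^2v^2\delta+U+4V,\qquad U=\tfrac12m^2v^2\delta^2 ,
\end{equation}
and hence
\begin{equation}\label{identity}
m^2v^2\delta+J+\xi R\phi^2=\tfrac12\Box\chi+Q,\qquad Q=2K-2Y-4V-U .
\end{equation}
Since $V=U(2+\delta)^2/4$ and $\delta\geq-1$, we have $0\leq U\leq4V$. Therefore
\begin{equation}\label{Q}
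-8\rho_\HH\leq Q\leq2\rho_\HH
\end{equation}
at every point, however large the displacement. The only term on the right of Eq.~(\ref{identity}) that is not bounded by the energy density is a total derivative.

We describe a measurement by a twice continuously differentiable weight $F\geq0$ of compact support, normalized to $\int F=1$. Here all integrals carry the measure $d^4x\sqrt{-g}$. We write $\overline X=\int FX$ and define
\begin{equation}
\epsilon^2=\frac{1}{m^4}\int_{F>0}\frac{(\Box F)^2}{F} .
\end{equation}
For a measurement of duration $\tau$ and size $L$, $\epsilon$ is of order $(m\tau)^{-2}+(mL)^{-2}$. Two integrations by parts, the Cauchy-Schwarz inequality and $\chi^2=8v^2V/m^2$ give
\begin{equation}
\Big|\tfrac12\int F\,\Box\chi\Big|=\tfrac12\Big|\int\chi\,\Box F\Big|
\leq\tfrac12m^2\epsilon\Big(\overline{\chi^2}\Big)^{1/2}=\epsilon\,mv\sqrt{2\overline V}.
\end{equation}
Similar manipulations underlie the averaged energy inequalities of \cite{FOclass}. Averaging Eq.~(\ref{identity}) and using (\ref{Q}), we find
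\begin{equation}\label{refined}
-8\overline{\rho_\HH}-\epsilon\,mv\sqrt{2\overline V}\;\leq\;
m^2v^2\overline\delta+\overline J+\xi\overline{R\phi^2}\;\leq\;
2\overline{\rho_\HH}+\epsilon\,mv\sqrt{2\overline V}.
\end{equation}
So far nothing has been assumed about matter. We now set $\xi=0$; the curvature term will be seen below to be negligible. Using (\ref{matter}) and $V\leq\rho$, we obtain
\begin{equation}\label{main}
\boxed{\;-8r-\epsilon\sqrt{2r}\;\leq\;\overline\delta\;\leq\;2r+\epsilon\sqrt{2r},\qquad
r=\frac{\overline\rho}{m^2v^2}\;}
\end{equation}
for every solution. The mean square displacement is of the same order, since $U\leq4V$ gives $\overline{\delta^2}\leq8r$. Einstein's equations have not been used. When they hold, $\rho\leq M_P^2G_{\mu\nu}u^\mu u^\nu$, so the Einstein tensor alone limits the shift, even in an inhomogeneous universe.

Neither constant in (\ref{main}) can be improved under our assumptions. To see this we neglect gravity and take $\epsilon\to0$. The solution $\HH=0$ has $\rho=m^2v^2/8$ and $\delta=-1=-8r$. The same ratio is approached at arbitrarily small $r$ if $\HH$ initially vanishes in a ball of radius $\ell\gg\tau$ inside a much larger empty box. Indeed, by causality the field changes only in a shell whose volume and energy are $O(\ell^2)$. Because $|\delta|\leq\frac12+4V/(m^2v^2)$, the shell also contributes $O(\ell^2)$ to the integral of $\delta$, whereas the interior contributes a term proportional to $\ell^3$.

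For the upper constant, consider a uniform, electrically neutral medium with a weak charge and $J=0$. As noted by Linde \cite{Linde}, such a medium induces a constant $Z_0$, so that $K>0$ and $Y=\Box\chi=0$. At small density Eq.~(\ref{identity}) gives $m^2v^2\delta=2K[1+O(\delta)]$. Thus $\delta/r\to2$ when $\rho_M\ll K$. Classical particles of sufficiently small mass realize this limit, although Fermi pressure would prevent real neutrinos from doing so.

Let us turn to quantum states. Renormalized squares of fields are not positive, so the argument above does not apply directly, and one may wonder whether squeezed or entangled states evade the bound. We show that they do not, at leading order in the couplings. We work in flat space-time, which is adequate on the scale of a measurement, and set $\phi=v+h$. To first order in $1/v$ the Heisenberg equation is $(m^2-\Box)h=-\,{:}\JJ{:}/v$, with
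\begin{equation}\label{qsource}
\JJ=\tfrac32m^2h^2+\sum_jM_j^2Z^j_\mu Z^{j\mu}+\sum_is_im_i\bar\psi_i\psi_i+\tfrac{\kappa}{2}(\vec B^2-\vec E^2).
\end{equation}
The $Z^j$ are the three real massive vector fields and the $\psi_i$ are leptons and nucleons, with the usual factor $1/2$ for Majorana fields. At this order the fields in $\JJ$ are free. Normal ordering amounts to defining $v$ as the value in the vacuum.

Let $\eta(t)$ be real and rapidly decreasing, with $\int\eta^2dt=1$ and with Fourier transform $\hat\eta(\omega)=\int\eta\,e^{i\omega t}dt$ supported in $|\omega|\leq\Omega$. We take $\Omega$ to be at most one third of the smallest non-zero mass; a measurement of one second has $\Omega\sim10^{-15}$~eV. Let $f=\eta(t)^2n(\vec x)$, where $n\geq0$ is smooth, compactly supported and normalized. We sample $h$ with the normalized weight $f-\Box f/m^2$, which differs from $f$ only by terms of order $(\Omega/m)^2$ and $(mL)^{-2}$. The Heisenberg equation then gives
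\begin{equation}\label{qidentity}
\overline\delta\equiv\frac1v\int\Big(f-\frac{\Box f}{m^2}\Big)\langle h\rangle=-\frac{1}{m^2v^2}\int f\,\langle{:}\JJ{:}\rangle .
\end{equation}
We bound each term of $\JJ$ at fixed $\vec x$, using the notation $[X]=\int dt\,\eta^2\langle{:}X{:}\rangle$.

For the bosons we follow the method of Fewster and Eveson \cite{FE,Fewster}; bounds on Wick squares by the total Hamiltonian can be found in \cite{FOquant}. Let $\Phi$ be any hermitian component or derivative of a free field, and let $A(\omega)=\int dt\,\eta\,\Phi\,e^{i\omega t}$. Since $A(-\omega)=A(\omega)^\dagger$, the product ${:}A^\dagger A{:}$ is even in $\omega$, and Parseval's theorem gives
\begin{equation}\label{square}
[\Phi^2]=\int_0^\infty\frac{d\omega}{\pi}\Big(\langle A^\dagger A\rangle-\langle0|A^\dagger A|0\rangle\Big)
\geq-\int_0^\infty\frac{d\omega}{\pi}\,\big\|A(\omega)|0\rangle\big\|^2 .
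\end{equation}
A mode of energy $\omega_k$ enters $A(\omega)|0\rangle$ with the factor $\hat\eta(\omega+\omega_k)$. This factor vanishes for a massive field, so $[\Phi^2]\geq0$ in every state. The scalar and Proca energy densities are sums of such squares, and contain the terms $\frac12m^2h^2$ and $\frac12M_j^2(Z_0^2+\vec Z^2)$ respectively. Hence
\begin{equation}\label{bosons}
0\leq\tfrac32m^2[h^2]\leq3[\rho_h],\qquad M_j^2\,\big|[Z^j_\mu Z^{j\mu}]\big|\leq2[\rho_j].
\end{equation}
For photons, summing (\ref{square}) over the components of $\vec E$ gives
\begin{equation}
[\vec E^2]\geq-\int_0^\infty\frac{d\omega}{\pi}\int_0^\infty\frac{k^3dk}{2\pi^2}|\hat\eta(\omega+k)|^2
=-\int_0^\Omega\frac{y^4dy}{8\pi^3}|\hat\eta(y)|^2\geq-\frac{\Omega^4}{8\pi^2},
\end{equation}
and the same holds for $\vec B$. Since $\frac12(\vec B^2-\vec E^2)=\rho_\gamma-\vec E^2=\vec B^2-\rho_\gamma$, it follows that
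\begin{equation}\label{photons}
\tfrac12\big|[\vec B^2-\vec E^2]\big|\leq[\rho_\gamma]+\frac{\Omega^4}{8\pi^2}.
\end{equation}

For a fermion, the energy density is $\frac i2(\psi^\dagger\dot\psi-\dot\psi^\dagger\psi)$; general lower bounds on it are derived in \cite{FM}. The terms in this density and in $\bar\psi\psi$ that create or destroy pairs have frequencies of at least $2m_i$. They drop out, because $\eta^2$ contains no frequency above $2\Omega$. Let $\psi_+$ be the part of $\psi$ that annihilates particles, and let $C(\omega)=\int dt\,\eta\,\psi_+e^{i\omega t}$, which vanishes for $\omega<m_i-\Omega$. The particle contributions to $[\rho_i]$ and $[\bar\psi\psi]$ are respectively
\begin{equation}
\int\frac{d\omega}{2\pi}\,\omega\,\langle C^\dagger C\rangle\qquad\mbox{and}\qquad
\int\frac{d\omega}{2\pi}\,\langle C^\dagger\beta C\rangle ,
\end{equation}
where the Dirac matrix $\beta$ has eigenvalues $\pm1$. The first integral is thus at least $m_i-\Omega$ times the modulus of the second. The antiparticle contributions obey the same inequality by charge conjugation. With $0\leq s_i\leq2$ and $\Omega\leq m_i/3$, we get
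\begin{equation}\label{fermions}
s_im_i\big|[\bar\psi_i\psi_i]\big|\leq\frac{s_im_i}{m_i-\Omega}[\rho_i]\leq3[\rho_i].
\end{equation}
We add (\ref{bosons}), (\ref{photons}) and (\ref{fermions}), use $|\kappa|<3$, and integrate against $n(\vec x)$. Equation (\ref{qidentity}) becomes
\begin{equation}\label{quantum}
\boxed{\;|\overline\delta|\leq\frac{3}{m^2v^2}\left(\overline\rho+\frac{\Omega^4}{8\pi^2}\right)}
\end{equation}
where $\overline\rho$ is the renormalized energy density of the fields in $\JJ$, averaged with $f$. This holds in every state in which these averages exist. For a measurement of one second, $\Omega^4\sim10^{-97}$~GeV$^4$ is negligible.

The same equations determine the evolution that actually takes place. For a homogeneous gas, the terms of (\ref{qsource}) have the expectation values $s_i(\rho_i-3p_i)$, with $s_h=3/2$ and $s_W=s_Z=1$. Thermal photons do not contribute at this order, since $\langle\vec E^2\rangle=\langle\vec B^2\rangle$. Restoring the curvature term from Eq.~(\ref{identity}), we obtain in place of Eq.~(\ref{old})
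\begin{equation}\label{law}
\overline\phi(t)=v\left[1-\frac{1}{m^2v^2}\sum_is_i(\rho_i-3p_i)-\frac{\xi R}{m^2}\right].
\end{equation}
These are the familiar linear shifts due to matter and curvature \cite{LeeWick,Onofrio}. The inequality (\ref{refined}) shows that they hold for any classical solution, up to corrections controlled by the energy stored in the Higgs field itself. The oscillation (\ref{old}) enters only through its energy density $\rho_h=\frac12m^2c^2e^{-3Ht}$. It contributes $-3c^2e^{-3Ht}/(4v^2)$ to $\overline\delta$, which is quadratic in $c$ and independent of $\theta$.

We can now compare with atomic clocks. For the cosmic mean we take $F=w(t)/(a^3{\cal V})$ in a periodic box of comoving volume ${\cal V}$, so that
\begin{equation}
\epsilon^2=\frac1{m^4}\int\frac{dt}{w}\Big(\ddot w-3\frac{d}{dt}(Hw)\Big)^2 .
\end{equation}
The choice $w=\frac{8}{3\tau}\cos^4(\pi t/\tau)$ on $|t|\leq\tau/2$ gives $\epsilon=8\sqrt2\,\pi^2/(m\tau)^2$ for $H\tau\ll1$. For $\tau=1$~s this is $3\times10^{-51}$. With $m=125.2$~GeV and $v=246.2$~GeV we have $m^2v^2=9.5\times10^8$~GeV$^4$. For $H_0=67.4$~km\,s$^{-1}$Mpc$^{-1}$ \cite{Planck}, Eq.~(\ref{friedmann}) gives $\overline\rho\leq3.7\times10^{-47}$~GeV$^4$ today. Thus $r\leq3.9\times10^{-56}$ and $\epsilon\sqrt{2r}<10^{-78}$, so that
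\begin{equation}\label{number}
-3.2\times10^{-55}<\overline\delta<0.8\times10^{-55}.
\end{equation}
Two such averages taken a year apart therefore satisfy
\begin{equation}\label{year}
|\Delta\overline\phi|<10^{-52}\ \mbox{GeV},
\end{equation}
to be compared with $10^{-14}$~GeV in \cite{Calmet}. The change in $\mu$ is also of order $10^{-55}$ at most, because $\Delta\mu/\mu=(1-f_N)\delta+O(\delta^2)$ and $\overline{\delta^2}\leq8r$.

A laboratory is denser than the average universe, but (\ref{main}) is local and applies there as well. We treat the clock atom as a test body and let it sample a region at least a micron wide. Even if the ambient density were as high as $1$~g\,cm$^{-3}$, we would have $|\overline\delta|<4\times10^{-26}$. This is nine orders of magnitude below the uncertainty $3.6\times10^{-17}$ on the yearly change of $\mu$ reached in \cite{Lange}.

To find the actual drift of the cosmic mean, we evaluate Eq.~(\ref{law}) with the present baryon density $1.8\times10^{-48}$~GeV$^4$ \cite{Planck}. We take a neutrino density of $5.2\times10^{-50}$~GeV$^4$, corresponding to $\sum m_\nu=0.06$~eV, and dark matter that does not couple to the Higgs field. The curvature term is about $10^{-87}\xi$. At low redshift $z$ we find
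\begin{equation}
\overline\delta\simeq-(5.9+0.55\,s_\nu)\times10^{-58}\,(1+z)^3,\qquad
\frac{\dot\mu}{\mu}=-3H(1-f_N)\overline\delta\simeq10^{-67}\ \mbox{yr}^{-1}.
\end{equation}
The mean Higgs field lies slightly below its vacuum value and rises as matter is diluted.

Let us finally consider the early universe. Inflation is expected to displace the Higgs field by a model dependent amount. The resulting condensate decays \cite{Enqvist,Figueroa}; even in empty space, the Higgs width of about 4~MeV damps Eq.~(\ref{old}) within a time of order $10^{-22}$~s. Our bounds do not rely on this decay or on any property of inflation. At recombination, $\rho\simeq2\times10^{-38}$~GeV$^4$ and (\ref{main}) gives $|\overline\delta|<2\times10^{-46}$. At a temperature of 1~MeV, $\rho\simeq3.5\times10^{-12}$~GeV$^4$ and $|\overline\delta|\lesssim3\times10^{-20}$. For comparison, a recent analysis of nucleosynthesis and the microwave background finds $\delta=0.0010\pm0.0027$ \cite{Feng}. No initial condition of the Higgs field can therefore produce the shifts that have been proposed to ease the Hubble tension or the lithium problem \cite{Hart,Feng}. They require physics which violates (\ref{matter}), such as the light field of \cite{Fung}, or which modifies the action (\ref{action}).

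Our results have two limitations. The inequality (\ref{main}) is exact in the fields but classical, while (\ref{quantum}) covers all states but only at leading order. We have not proved a bound which is both quantum and non-perturbative. We have also taken the quartic coupling to be positive, so the field is assumed to stay below the scale at which the electroweak vacuum may become unstable. Within these limits, the averaged Higgs field is fixed to a part in $10^{54}$ by the present expansion rate. A drift of $v$ detected by atomic clocks could not be attributed to the initial state of the Higgs field, and would be evidence for new physics.

\end{document}
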